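# Strongly unambiguous tree languages go beyond the C-sets but need only three priorities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel constructed a strongly unambiguous language of infinite trees outside the σ-algebra generated by the analytic sets. We construct one that is strictly harder than every C-set. We also prove an upper bound: every strongly unambiguous language has alternating indices (0,2) and (1,3). Thus, unlike unambiguous languages, these languages do not exhaust the index hierarchy. On the way we prove the thin choice conjecture of Bilkowski and Skrzypczak, which implies that strong unambiguity is decidable.

## 1. Introduction

A tree automaton is *unambiguous* if it has at most one accepting run on each tree. A language is *strongly unambiguous*, or *bi-unambiguous*, if both it and its complement are recognised by unambiguous parity automata. An automaton has *index* $(i,k)$ if its priorities lie in $\{i,\dots,k\}$. The highest priority seen infinitely often must be even.

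The *C-sets* form the smallest class that contains the open sets and is closed under complement and the Suslin operation
$$(B_u)_{u\in\omega^*}\mapsto\bigcup_{\alpha\in\omega^\omega}\bigcap_n B_{\alpha\restriction n}.$$
They form a σ-algebra that properly contains $\sigma(\Sigma^1_1)$.

### Previous results

- Hummel [10] found a strongly unambiguous language strictly harder than every set in $\sigma(\Sigma^1_1)$. His thesis [11] iterates the construction.
- Duparc, Fournier and Hummel [8] built a Wadge chain of length $\varphi_2(0)$ using unambiguous automata of index (0,2). By the theorem of Michalewski and Skrzypczak [12], such automata are equivalent to finite compositions of Büchi and co-Büchi automata, so they recognise only C-sets.
- Skrzypczak [13] proved that every regular tree language reduces continuously to an unambiguous one, so unambiguous languages exhaust the alternating index hierarchy. His construction does not make the complements unambiguous.
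- Bilkowski and Skrzypczak [3] conjectured that there is no MSO-definable choice function on thin trees, that is, trees with countably many branches. They showed that the conjecture implies decidability of strong unambiguity. It is listed as open in [4].

To my knowledge, no strongly unambiguous language was known to lie outside the C-sets, and no bound on the index of this class was known.

### New results

**Theorem A.** There is a strongly unambiguous language that is not a C-set and to which every C-set of Cantor space reduces continuously.

**Theorem B.** Every strongly unambiguous language is recognised by an alternating automaton of index (1,3), by an alternating automaton of index (0,2), and by a nondeterministic automaton of index (1,4).

**Theorem C.** The thin choice conjecture holds. Consequently, it is decidable whether a regular tree language is strongly unambiguous.

The alternating indices in Theorem B are optimal, since two priorities give only analytic or coanalytic sets.

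Theorem B also gives a topological ceiling. Every language of alternating index $(i,k)$ reduces continuously to the game language $W_{(i,k)}$, and neither of $W_{(0,2)}$, $W_{(1,3)}$ reduces to the other [1, 2]. So every strongly unambiguous language lies strictly below both in the Wadge order. Together with [13], this shows that **some unambiguous language is strictly harder than every strongly unambiguous language**.

### Sources of ideas

Section 3 combines Hummel's leftmost-branch argument, witnesses of divergence as in higher-type recursion theory, and Arnold's fixed-point argument [1]. The link between ambiguity and choice is from [7]. Its thin version, with consistent markings, is from [3]. Sections 4 and 6 adapt the minimal-set method of tame congruence theory [9], whose use for tree languages was suggested in [6]. All the algebra we need is proved here.

## 2. Preliminaries

A *tree* is a map $t:\{0,1\}^*\to A$ with $A$ finite, and $t|v$ is its subtree at $v$. A tree is *regular* if it has finitely many distinct subtrees. We use these standard facts [14]:

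- Parity tree automata and monadic second-order logic (MSO) are equivalent, and MSO is decidable.
- Every nonempty regular language contains a regular tree, and regular trees are MSO-definable.
- On ω-words, MSO is equivalent to nondeterministic Büchi automata and to deterministic parity automata.
- Parity games are positionally determined, and their winning regions are nested fixed points.

A prefix-closed set of nodes is *thin* if it has countably many infinite branches. By the Cantor–Bendixson theorem, it fails to be thin exactly when it has a nonempty subset in which every node has two incomparable descendants. Thinness is therefore MSO-definable.

A *frame* is a nonempty prefix-closed set in which every node has zero or two children. Every thin frame has a leaf. Thin frames are closed under finite unions and under grafting thin frames at their leaves.

The *elementary* frames are the *fork* $\{\varepsilon,0,1\}$ and the *combs*. A comb consists of an infinite branch and the children of its nodes.

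**Lemma 1 (thin induction).** Let $X$ be a subset of a thin frame $P$ containing all its leaves. Suppose that $v\in X$ whenever some elementary frame $Q$ satisfies $vQ\subseteq P$ and $v\ell\in X$ for all leaves $\ell$ of $Q$. Then $X=P$.

*Proof.* A node outside $X$ has a child outside $X$, so it starts an infinite branch outside $X$. Some leaf of the comb along this branch is outside $X$, and so is its sibling. Thus every node of $P\setminus X$ has two incomparable descendants in $P\setminus X$. Since $P$ is thin, this set is empty. ∎

## 3. Proof of Theorem A

The alphabet is $\{\mathtt z,\vee,\triangleright\}$. The automaton has states $0,1,\bot$ and a deterministic all-accepting state $\top$. Transitions are written (state, letter, left state, right state). With $q$ ranging over $\{0,1,\bot\}$, they are
$$(0,\mathtt z,\top,\top),$$
$$(q,\vee,0,q),\qquad(1,\vee,1,\top),\qquad(\bot,\vee,\bot,\top),$$
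$$(q,\triangleright,0,q),\qquad(0,\triangleright,1,\top),\qquad(\bot,\triangleright,\bot,\top).$$
Thus $x\vee y$ and $x\triangleright y=\neg x\wedge y$ are evaluated from left to right, and $\bot$ means divergence.

A *query* is a left edge leaving a node labelled $\triangleright$. The *outcome* of a branch is:

- $\bot$ if it has infinitely many queries;
- $1$ if it has finitely many queries and infinitely many left edges;
- $0$ if it has finitely many left edges.

A run is accepting if on every branch the state is eventually always $\top$ or eventually always the outcome. This condition is ω-regular and prefix-independent. A product with a deterministic word automaton turns it into a parity condition without changing the number of accepting runs. Let $J_q$ be the language accepted from state $q$.

**Disjointness and unambiguity.** Suppose two accepting runs on a tree start in different states of $\{0,1,\bot\}$. The root letter is not $\mathtt z$. If the two left states differ, move left. Otherwise both are $0$, since any other left state determines the state of the parent. In that case move right.

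Repeating this gives a branch on which the runs always differ and never use $\top$. They cannot both agree eventually with its outcome. So $J_0,J_1,J_\bot$ are disjoint. A transition is determined by its state, letter and left state, so accepting runs from each state are unique.

**Totality.** Let $t\notin J_0\cup J_1$. Its root is not $\mathtt z$. Move right if the left subtree is in $J_0$, and left otherwise. By the transitions, the new subtree is again outside $J_0\cup J_1$. Repeating this gives a branch, with some outcome $q$.

If $q=\bot$, label the whole branch by $\bot$. If $q=1$, label a tail without queries by $1$. If $q=0$, label a tail without left edges by $0$. In each case the labelling extends to an accepting run on the corresponding subtree, using state $0$ to the left of the branch and $\top$ to the right. The last two cases are therefore impossible, and $t\in J_\bot$.

So $J_1$ and its complement $J_0\sqcup J_\bot$ are both unambiguous.

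**Hardness.** Identify Cantor space with the space of trees over our alphabet. Call a map $f$ on this space *causal* if the labels of $f(x)$ at depth $n$ depend only on the labels of $x$ at depths less than $n$. Causal maps are continuous. Say that a causal map *represents* $B$ if it sends $B$ into $J_1$ and the complement of $B$ into $J_0$.

Let $\mathbf 0\in J_0$ be the all-$\mathtt z$ tree and $\mathbf 1\in J_1$ the all-$\vee$ tree. A clopen set is represented by $\mathbf 0\vee(\mathbf 0\vee(\cdots\vee y))$, where the answer $y\in\{\mathbf 0,\mathbf 1\}$ is placed deep enough. If $f$ represents $B$, then $x\mapsto f(x)\triangleright\mathbf 1$ represents its complement.

For the Suslin operation, let $f_u$ represent the complement of $B_u$. Given $x$, define trees by
$$g_u=f_u(x)\triangleright k_{u,0},\qquad k_{u,n}=g_{un}\vee k_{u,n+1}.$$
The map $x\mapsto g_\varepsilon$ is causal. Give $g_u$ the value $1$ if some $\alpha$ extending $u$ satisfies $x\in B_{\alpha\restriction n}$ for all $n\ge|u|$, and the value $0$ otherwise. Give $k_{u,n}$ the maximum of the values of $g_{um}$ for $m\ge n$. These values, together with accepting runs on the trees $f_u(x)$, define a run on $g_\varepsilon$, with $\top$ wherever the transitions prescribe it.

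Consider a branch that avoids $\top$ and all the trees $f_u(x)$. It has no queries. If it has infinitely many left edges, it traces some $\alpha$ with $x\in B_{\alpha\restriction n}$ for all $n$, so all its states are $1$. Otherwise it ends with $k_{u,0},k_{u,1},\dots$ for some $u$. Then all $g_{un}$ have value $0$, so its state is eventually $0$. Hence the run is accepting.

So every C-set is representable, and reduces to $J_1$. If $J_1$ were a C-set, some $f$ would represent its complement. A causal map has a fixed point $t=f(t)$, constructed level by level. Then $t\in J_1$ if and only if $t\notin J_1$, a contradiction. ∎

## 4. The thin choice conjecture

A *term* over a set $H$ is a thin frame whose leaves are labelled in $H$. A *finite thin algebra* is a finite nonempty set $H$ with a value in $H$ for every term, subject to two laws:

- A one-node term has its label as value.
- Replacing the subterms at an antichain by their values preserves the value.

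Write $x\cdot y$ for the value of a fork. A *subalgebra* is a nonempty subset closed under evaluation.

A marking $\lambda:\{0,1\}^*\to H$ is *consistent* if, for every node $v$, every elementary frame with leaves $\ell$ labelled $\lambda(v\ell)$ has value $\lambda(v)$.

**Proposition 2.** Let $H$ be a finite thin algebra.

1. There is a consistent marking.
2. Suppose that $|H|\ge2$ and that $o\in H$ satisfies $x\cdot o\ne o$ and $o\cdot x\ne o$ for all $x\ne o$. Then there is a consistent marking with $\lambda(\varepsilon)\ne o$.

*Proof.* For (1), let $K$ be a minimal subalgebra and put $Z=K$. For (2), let $K$ be minimal among the subalgebras other than $\{o\}$, and put $Z=K\setminus\{o\}$. In both cases each element of $Z$ generates $K$.

Let $V$ be the monoid of maps on $K$ generated by $x\mapsto x\cdot c$ and $x\mapsto c\cdot x$, for $c\in K$. A relation is *invariant* if $V$ preserves it. Varying the label of one leaf $\ell$ of a term $T$ over $K$ gives a *leaf map* $T_\ell\in V$. We need two observations.

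**(a) Every $w\in V$ has a fixed point.** A nonempty product of generators corresponds to a finite path with labelled side leaves. Repeating this path forever gives a comb whose value is fixed by the product.

**(b) Every invariant quasi-order on $K$ has a minimal element in $Z$ and a maximal element in $Z$.** Otherwise we are in case (2) and, by symmetry, may assume that $o$ is the only minimal element. Then $o\le y$ for all $y$, and $y\le o$ only for $y=o$. For $x\ne o$ we have $x\cdot y\ge x\cdot o\ne o$, so $x\cdot y\ne o$. Likewise $y\cdot x\ne o$. Every term has a leaf, so $Z$ is a subalgebra. This contradicts the minimality of $K$.

Fix $a\in Z$. A *loop* is a term of value $a$ with all leaves labelled $a$. For loops $T,T'$, let $TT'$ be the loop obtained by grafting $T'$ at every leaf of $T$. Its leaf maps are the compositions $T_\ell T'_{\ell'}$.

For an invariant equivalence $\theta$, a *$\theta$-loop* is a loop whose leaf maps all take values in the $\theta$-class of $a$. Every loop is a $K^2$-loop. Choose a minimal $\theta$ for which a $\theta$-loop $T$ exists. We show that $\theta$ is equality. Suppose not, and let $\eta$ be maximal among the invariant equivalences strictly contained in $\theta$.

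**A minimal image.** Let $W$ consist of the maps in $V$ that have their image in one $\theta$-class and do not map $\theta$ into $\eta$. Since $TT$ is not an $\eta$-loop, some leaf map of $T$ is in $W$. Choose $w\in W$ with image $U$ of least size.

Take $(x,y)\in\theta$ with $(wx,wy)\notin\eta$. By maximality of $\eta$, the equivalence generated by $\eta$ and the pairs $(vwx,vwy)$, for $v\in V$, is $\theta$. Since $w$ does not map $\theta$ into $\eta$, some $v$ satisfies $(wvwx,wvwy)\notin\eta$. Then $wvw\in W$, so $wv$ permutes $U$. Some positive power $e$ of $wv$ is a retraction of $K$ onto $U$.

For each $u\in V$, the map $eu$ either sends $U$ into one $\eta$-class or permutes $U$. Otherwise $eue$ would be a member of $W$ with a smaller image.

**An order.** The permutations of $U$ induced by maps $eu$ form a group. It acts on $U/\eta$, which has at least two elements. By (a), every group element has a fixed point, and the identity has at least two. By Burnside's counting lemma there are at least two orbits. Let $Y\subset U$ be the union of the classes in one orbit, and pick $b\in U\setminus Y$ and $c\in Y$.

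Let $\le$ be the quasi-order generated by $\eta$ and the pairs $(ub,uc)$, for $u\in V$. It is invariant and contained in $\theta$. The set $e^{-1}(Y)$ is upward closed. Indeed, it is a union of $\eta$-classes, and if $eub\in Y$, then $eu$ does not permute $U$, so $euc\mathrel\eta eub$.

Hence $b\le c$ but $c\not\le b$. By maximality of $\eta$, the symmetric part of $\le$ is $\eta$, and the equivalence generated by $\le$ is $\theta$. So $K/\eta$ is a poset on which $V$ acts monotonically. The connected components of its comparability graph are the $\theta$-classes.

**Contraction.** By (b), choose a maximal element $p\in Z$ and a minimal element $q\in Z$. Since elements of $Z$ generate $K$, there is a loop $R$ with three layers: it produces $p$ from copies of $a$, then $q$ from copies of $p$, then $a$ from copies of $q$. Each leaf map of $R$ has the form $w_3w_2w_1$, where
$$w_1a=p,\qquad w_2p=q,\qquad w_3q=a.$$
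If $x\ge a$, then $w_1x\mathrel\eta p$. If $x\le a$, then $w_2w_1x\mathrel\eta q$. So on $K/\eta$ every leaf map of $R$ sends all elements comparable with $a$ to $a$. Being monotone, it strictly decreases every finite positive distance from $a$ in the comparability graph. Therefore $R^{|K|}T$ is an $\eta$-loop, a contradiction.

**The marking.** We now have a loop $T$ whose leaf maps are constant. We may assume that it has more than one node: this is automatic if $|K|>1$, and otherwise we take a fork. Tile the full binary tree by repeatedly grafting $T$, and mark each node by the value of its subterm in its copy of $T$. The root is marked $a$.

Forks evaluate correctly, and so do combs whose branch eventually stays in one copy. Suppose the branch of a comb crosses infinitely many copies. Its subterms have values in $K$, and the leaf maps of $T$ are constant. So its value at the root of each crossed copy is $a$. The fork equations then give the correct value at all nodes above. ∎

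**Proposition 3.** No MSO formula over the binary tree, even with set parameters, selects exactly one leaf from every thin frame.

*Proof.* Suppose there is such a formula. That given parameters work is an MSO property, so regular parameters work, and these can be eliminated. There is then a parity automaton on frames that accepts a thin frame with one marked leaf exactly when that leaf is the selected one.

The *profile* of a thin frame consists of two sets: the states accepting it unmarked, and the states accepting it for some choice of one marked leaf. Replacing the subframes at an antichain by thin frames with the same profiles preserves the profile. So the profiles form a finite thin algebra. Moreover, whether the selected leaf lies at or below a node $v$ depends only on the profile at $v$ and on the frame outside that subframe.

Let $\lambda$ be a consistent marking, and fix a thin frame of each profile. Let $P_v$ be the smallest frame having $v$ as an inner node, with the fixed frame of profile $\lambda(u)$ grafted at each leaf $u$.

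We build a branch $v_0=\varepsilon,v_1,\dots$ such that the selected leaf of $P_{v_n}$ lies at or below $v_{n+1}$. The construction can always continue, because $P_{v_{n+1}}$ arises from $P_{v_n}$ by replacing the subframe at $v_{n+1}$ with one of the same profile.

Take the comb along this branch and graft frames at its leaves in the same way. The result is thin. By consistency it has profile $\lambda(v_{n+1})$ at $v_{n+1}$, and elsewhere it agrees with $P_{v_n}$. So its selected leaf lies below every $v_n$, which is impossible. ∎

This proves the thin choice conjecture.

## 5. The structure of strongly unambiguous languages

### Types and closed families

Fix a regular language $L$. A *context* $C$ is a tree with a possibly infinite antichain of holes, and $C[t]$ fills every hole with $t$. Trees $t,t'$ have the same *type* if $C[t]\in L\iff C[t']\in L$ for all $C$. Write $h(t)$ for the type of $t$, and $H$ for the set of types.

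Trees accepted from the same states of an automaton for $L$ have the same type. So $H$ is finite, each type is a regular language, and $L$ is a union of types. Fix a regular representative of each type. We assume $|H|\ge2$, as otherwise $L$ is trivial.

Replacing the subtrees at an antichain by trees of the same types preserves the type. To see this, first replace each subtree by a fixed tree accepted from the same states. Only finitely many different trees now occur at the antichain. Replace these, one at a time and at all their occurrences, by the representatives of their types. No step changes membership in $L$, even inside a further context.

Let $P$ be a frame and $s$ a labelling of its leaves by types. Let $P_t(s)$ be the type obtained from $t$ by putting a tree of type $s_\ell$ at each leaf $\ell$. Varying only $s_\ell$ gives the leaf map $P_{t,s,\ell}:H\to H$. These notions are MSO-definable, by quantifying over runs on $P$ of automata for the types. For combs they are MSO-definable on the ω-word of letters, directions and leaf labels.

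A family $(M_v)_{v\in\{0,1\}^*}$ of nonempty subsets of $H$ is *closed on $t$* if
$$P_{t|v}(s)\in M_v\quad\text{whenever $P$ is thin and every }s_\ell\in M_{v\ell}.$$
By Lemma 1 it suffices to check elementary frames.

We sometimes add finitely many *macros* to the alphabet. A macro is a context whose root is not a hole and whose holes are coloured $0$ or $1$. A tree containing macros denotes its *expansion*: at each macro, all holes of colour $d$ receive the expansion of its $d$-th subtree. Its type is the type of its expansion. The definitions of $P_t$ and of closed families apply unchanged.

**Proposition 4.** Suppose $L$ is strongly unambiguous. If $M$ is closed on a tree $t$, possibly containing macros, then $h(t|v)\in M_v$ for every $v$.

*Proof.* We first find an automaton with two properties:

1. From each state there is at most one accepting run on each tree.
2. If every state accepting $t'$ accepts $t''$, then $h(t')=h(t'')$.

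Without macros, take the disjoint union of unambiguous automata for $L$ and its complement, and delete the states that occur in no accepting run. This gives (1). For (2), an accepting run on $C[t']$ can be converted into one on $C[t'']$.

To handle macros, regard ordinary letters as macros with two holes. The *summary* of a partial run on a macro is the set of triples $(d,p,k)$ such that some hole of colour $d$ is reached in state $p$, with highest priority $k$ on the way. Given an accepting run from $q$ on an expansion, record at each node of the macro tree the states occurring at its copies, and the summary for each such state. By (1), this is well defined.

Conversely, consider any such record that starts with $\{q\}$ and satisfies the following conditions:

- Each summary is realised by a partial run that is accepting on branches avoiding holes.
- The states recorded at a child are exactly those prescribed by its parent's summaries.
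- Every infinite chain of triples satisfies the parity condition.

It yields an accepting run on the expansion with exactly this record, so there is at most one such record. A deterministic parity automaton can check the conditions along each branch. Thus "the expansion is accepted from $q$" is an unambiguous language. The disjoint union of these automata, with useless states deleted, satisfies (1) and (2).

It suffices to prove the proposition at the root. Suppose $h(t)\notin M_\varepsilon$, and choose $s_v\in M_v$ for all $v$. For each state $q$ rejecting $t$, fix a positional winning strategy $\sigma_q$ for the player who chooses directions in the acceptance game on $t$.

Given a thin frame $P$, form $t_P$ by putting the representative of $s_\ell$ at each leaf $\ell$. Then $h(t_P)\in M_\varepsilon$. By (2), some state accepts $t_P$ but not $t$. Let $q$ be the first such state in a fixed order.

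Follow $\sigma_q$ against the unique accepting run from $q$ on $t_P$. Until it reaches a leaf of $P$, this is a legal play on $t$. It must reach a leaf, since the run is accepting and $\sigma_q$ is winning. That leaf is MSO-definable from $P$, with parameters coding $t$, $s$ and the strategies. This contradicts Proposition 3. ∎

**Completion of Theorem C** (as in [3]). The true types always form a closed family of singletons. If $L$ is strongly unambiguous, Proposition 4 says that there is no other.

Conversely, suppose that on every tree there is no other. An automaton can guess this family and check closedness with a deterministic parity automaton on each branch. This recognises both $L$ and its complement unambiguously.

Finally, the types are computable, because equality of the types of two regular trees is an MSO sentence. Uniqueness of closed singleton families is then an MSO sentence too, and so is decidable. ∎

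From now on $L$ is strongly unambiguous.

### Sensitive nodes

For a node $v$ of $t$, let $c_v:H\to H$ give the type of the whole tree as a function of the type substituted at $v$. Call $v$ *sensitive* if $c_v$ is not constant. The sensitive nodes form a prefix-closed set containing the root.

**Proposition 5.** In every tree, the set of sensitive nodes is thin.

*Proof.* The property is MSO-definable, so if it fails, it fails for a regular tree $t$. The pair $(t|v,c_v)$ takes finitely many values and determines the pairs at the children of $v$. So the sensitive nodes form the unfolding of a finite graph.

A finite graph with uncountably many infinite paths has a vertex with two closed walks, neither a prefix of the other. Hence there are a sensitive node $u$ and incomparable words $\alpha,\beta$ such that $u,u\alpha,u\beta$ carry the same pair $(r,c)$.

Let $o=h(r)$. Let $C(x,y)$ be the type of $r$ with types $x,y$ substituted at $\alpha,\beta$. The maps $f(x)=C(x,o)$ and $g(x)=C(o,x)$ fix $o$ and satisfy $cf=cg=c$.

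In the semigroup generated by $f$ and $g$, take an element with smallest image, and let $e$ be its idempotent power. The image $U$ of $e$ contains $o$. It has at least two elements, since $ce=c$ is not constant. By minimality, $ef$ and $eg$ permute $U$.

The map $e$ is induced by substitution at some node $\gamma\in\{\alpha,\beta\}^+$ of $r$. Let $m$ be the macro obtained from $r$ by making holes of colours $0,1$ at $\gamma\alpha,\gamma\beta$. It acts on types as $e(C(x,y))$. Evaluating terms with $m$ at every inner node makes $U$ a thin algebra, in which $x\cdot o=ef(x)$ and $o\cdot x=eg(x)$.

Proposition 2(2) gives a consistent marking whose root value is not $o$. This is a closed family of singletons on the all-$m$ tree. But that tree expands to $r$ and has type $o$, contradicting Proposition 4. ∎

Let $S^t$ be the thin frame consisting of the sensitive nodes of $t$ and their children. When its leaves carry their true types, all its leaf maps are constant.

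### The nondeterministic bound in Theorem B

The automaton guesses a marking $\lambda$ by types that satisfies the fork equations and has $\lambda(\varepsilon)\in h(L)$. It also guesses a *preferred* child of each node.

Going down, it composes the one-step leaf maps determined by $\lambda$. Whenever the composite becomes constant, it *resets* the composite to the identity. Along each maximal path of preferred edges it runs a Büchi automaton checking the comb equations on that path. The priority is 4 at a reset. Otherwise it is 3 at a non-preferred child. Otherwise it is 2 or 1, according as the Büchi state is accepting or not.

In an accepting run, each branch either has infinitely many resets or eventually follows a preferred path with an accepting Büchi run. In both cases the comb equations hold along it. So $\lambda$ is closed, and it is the true marking by Proposition 4.

Conversely, for the true marking the resets cut the tree into thin frames $S^{t|v}$. By Lemma 1, each thin frame has a choice of preferred children such that every infinite branch is eventually preferred (a *skeleton* in the sense of [5]). These choices, together with accepting Büchi runs, give an accepting run on every $t\in L$. ∎

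## 6. Three priorities suffice

We give a system for excluding wrong types that has index (1,3). Its only rule says that a type is wrong if it would force the sensitive nodes to form a non-thin set.

A *claim* is a triple $(t,x,D)$ with $x\in H$ and $\emptyset\ne D\subseteq H\setminus\{x\}$. Let $E$ be a set of pairs (tree, type). A set $X$ of claims is *$E$-supported* if every $(t,x,D)\in X$ has an elementary frame $P$ with the following property:

> For every $s$ such that $P_t(s)=x$ and no pair $(t|\ell,s_\ell)$ is in $E$, at least two leaves $\ell$ satisfy $\big(t|\ell,\ s_\ell,\ P_{t,s,\ell}^{-1}(D)\big)\in X$.

Let $\Phi(E)$ consist of the pairs $(t,x)$ for which $(t,x,H\setminus\{x\})$ lies in some $E$-supported set. The operator $\Phi$ is monotone. Let $E^*$ be its least fixed point, and say that $x$ is *excluded for $t$* if $(t,x)\in E^*$.

**Lemma 6.** For each $x$, the trees for which $x$ is excluded form a language of alternating index (1,3).

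*Proof.* From a claim $(t,x,D)$, Eve builds an elementary frame top-down. At each leaf $\ell$ she announces a set $E_\ell\subseteq H$ and a set $X_\ell$ of pairs $(y,D')$ with $\emptyset\ne D'\subseteq H\setminus\{y\}$. The announcements must satisfy the displayed property, with $E_\ell,X_\ell$ in place of $E,X$.

For a fork this is a local condition. For a comb it is an MSO property of an ω-word. Eve then also builds a run of a Büchi automaton for it, with priorities 1 and 2.

At any leaf Adam may challenge an announcement. Challenging $y\in E_\ell$ leads to the claim $(t|\ell,y,H\setminus\{y\})$ with priority 3. Challenging $(y,D')\in X_\ell$ leads to $(t|\ell,y,D')$ with priority 2. Eve wins an unchallenged fork. This describes a finite alternating automaton.

Suppose the game is stopped at the first challenge of priority 3, with Eve winning if the challenged pair is in $E$. Her winning claims then form the largest $E$-supported set. Since the highest priority 3 is odd, her winning region in the full game is given by the least fixed point in $E$. ∎

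**Lemma 7.** The true type of a tree is never excluded.

*Proof.* Let $E=\{(t,x):x\ne h(t)\}$. It suffices to show $\Phi(E)\subseteq E$. Suppose that $(t,h(t),D)$, with $D=H\setminus\{h(t)\}$, lies in an $E$-supported set $X$.

Consider the nodes $v$ with $(t|v,h(t|v),c_v^{-1}(D))\in X$. The root is one of them. Applying the displayed property to the true labelling shows that each has two incomparable descendants of the same kind. All of them are sensitive, since $c_v^{-1}(D)\neq\emptyset$. This contradicts Proposition 5. ∎

**Lemma 8.** Every type other than $h(t)$ is excluded for $t$.

*Proof.* By Lemma 6 the counterexamples form a regular language, so we may assume that $t$ is regular. Call its finitely many subtrees *sorts*. A *system* is a family $(M_r)$ indexed by sorts such that $v\mapsto M_{t|v}$ is closed on $t$. By Proposition 4, every system has $h(r)\in M_r$.

Choose a system $M$ that is minimal subject to the condition that every type outside $M_r$ is excluded for $r$. The constant family $H$ satisfies this condition, so $M$ exists. Suppose for a contradiction that some $M_r$ has at least two elements.

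Write $P_r[M]$ for the set of values $P_r(s)$ with every $s_\ell\in M_{r|\ell}$.

**Step 1. For every frame $P$ we have $P_r[M]\subseteq M_r$, with equality if $P$ is thin.**

For the inclusion, substitute trees of types $s_\ell$ into $r$. On the resulting tree use $M_{r|v}$ at inner nodes $v$ of $P$, and the singleton of the true type elsewhere. This family is closed, since a thin frame starting at an inner node evaluates like its intersection with $P$. Now apply Proposition 4.

For equality, let $M'_r$ be the intersection of the sets $P_r[M]$ over all thin $P$. It contains $h(r)$ and is contained in $M_r$. If $Q$ is thin and $s$ takes its values in $M'$, then for every thin $P$,
$$Q_r(s)\in(P\cup Q)_r[M]\subseteq P_r[M].$$
So $M'$ is a system.

For any elementary frame, a non-excluded type is its value on some non-excluded labels. Otherwise the exclusion rule would apply vacuously. By Lemma 1, every non-excluded type for $r$ therefore lies in $P_r[M]$ for every thin $P$. Minimality gives $M'=M$.

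**Step 2. A simple quotient.**

A *polynomial* $M_r\to M_{r'}$ is obtained from a thin frame on $r'$ by putting one variable at some leaves of sort $r$, and constants from $M$ at the other leaves. Polynomials include the constant and identity maps. They are closed under composition and under substitution of polynomials in one variable into the leaves of a thin frame.

A *congruence* is a family of equivalences on the sets $M_r$ that is preserved by polynomials. It is then also preserved by simultaneous changes at all leaves of a thin frame. Indeed, there are finitely many triples (sort, old label, new label), and we can treat them one at a time.

Let $\theta$ be maximal among the congruences that have at least two classes in some sort. The classes $N_r$ of the true types $h(r)$ form a system strictly smaller than $M$. It remains to exclude every element of $M_r\setminus N_r$, as this contradicts the minimality of $M$.

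Work in the quotients $\bar M_r=M_r/\theta$. Let $y\ne y'$ have the same sort. By maximality of $\theta$, any two elements of any one sort are joined by a chain of pairs $\{q(y),q(y')\}$, with each $q$ a polynomial. In particular, for every nonconstant polynomial $p$ there is a polynomial $q$ with $pq(y)\ne pq(y')$.

Choose a nonconstant polynomial $p$ with smallest image $U$, say $U\subseteq\bar M_{r_0}$. Taking $y,y'\in U$ gives $q$ with $pqp$ nonconstant, so $pq$ permutes $U$. A positive power $e$ of $pq$ retracts $\bar M_{r_0}$ onto $U$.

Call a polynomial with values in $U$ a *test*. We have three facts:

- Tests separate distinct elements of each sort.
- A test on sort $r_0$ is constant on $U$ or permutes $U$, by minimality of $U$. In the second case the inverse permutation is also induced by a polynomial.
- Any two elements of a sort are joined by fewer than $|H|$ *edges*, where an edge is a pair $(q(c),q(d))$ with $q$ a polynomial and $c,d\in U$.

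A *gate* is a function $F(s)=\varphi(P_r(s))$, where $\varphi$ is a test and $P$ is thin. Some leaves may be fixed to constants, and the others are its arguments. An argument is *pivotal* at an input if changing it alone can change the value. An input is *robust* if no argument is pivotal.

Call $b\in U$ a *default* if there are a gate $F$, polynomials $p_\ell$ and an element $d\in U$ such that
$$G(z)=F\big((p_\ell(z_\ell))_\ell\big),\qquad z_\ell\in U,$$
has these two properties:

- Its diagonal $z\mapsto G(z,z,\dots)$ is nonconstant on $U$.
- Its value is $b$ whenever all arguments but at most one equal $d$.

**Step 3. There is at most one default.**

Suppose $b\ne b'$ are defaults, witnessed by $G$ and $G'$. The diagonal of $G$ is a permutation $\sigma$ of $U$ with $\sigma(d)=b$. Precompose every $p_\ell$ with $\sigma^{-1}e$. Now $G$ takes arguments from $\bar M_{r_0}$, its diagonal is the identity on $U$, and its value is $b$ whenever all arguments but at most one equal $b$. Normalise $G'$ in the same way.

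There are finitely many polynomials, as maps between the sets $M_r$. Represent each by a macro with holes of colour $0$ at its variable leaves. Identity maps need no macro, and the right subtree of a macro node is an arbitrary fixed tree.

Then $G$ is represented by a *piece* of tree. It starts with the macro for $\varphi$, followed by the part of $r$ on $P$. Fixed leaves carry fixed trees. Each argument $\ell$ carries the macro for $p_\ell$, followed by an open *slot*. The root is not a slot, since $G$ is not the identity.

Plug a piece for $G'$ into every slot of the piece for $G$, then pieces for $G$ into all new slots, and so on. This defines a tree $t^*$ with macros.

Give every slot the class $b$. Give each other node of a piece the $\theta$-class obtained by evaluation, except that on the fixed trees we use singletons of true types. The assignments agree at the slots, since both diagonals fix $b$. We check that this family is closed on $t^*$.

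Forks, and combs whose branch crosses finitely many slots, evaluate correctly because $\theta$ is a congruence. Suppose the branch of a comb crosses infinitely many slots, and substitute types from the family at the leaves of the comb. The expansion below each crossed slot is then $r_0$, with types from $M$ substituted at the leaves of a possibly non-thin frame. By Step 1, its type lies in $M_{r_0}$.

So the value at the root of each crossed $G$-piece lies in the class $b$, because only one argument of that piece can have changed. The fork conditions then give correct values at all nodes above.

Proposition 4 now puts $h(t^*)$ in the class $b$. By symmetry it is also in the class $b'$, a contradiction.

**Step 4. A gate that takes a non-default value $b$ at a robust input is constant.**

Call an input *good* if it is robust and has value $b$.

*Changing one argument of a good input gives a good input.* It suffices to change an argument $i$ along an edge $(x,x')$. The value remains $b$, and $i$ remains non-pivotal. Suppose another argument $j$ becomes pivotal, and let $f$ be the gate as a function of arguments $i,j$. Then $f(x,\cdot)$ is constantly $b$, and there is an edge $(y,y')$ with
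$$f(x',y)=b,\qquad f(x',y')=c\ne b.$$

Let the polynomials $p,q$ define these two edges. The tests $f(p(\cdot),y')$ and $f(x',q(\cdot))$ are nonconstant on $U$, so they permute it. After precomposing $p$ and $q$ with the inverse permutations, we have $(x,x')=(p(b),p(c))$ and $(y,y')=(q(b),q(c))$. Thus $G(z,z')=f(p(z),q(z'))$ satisfies
$$G(b,b)=G(b,c)=G(c,b)=b,\qquad G(c,c)=c.$$
The tests $G(b,\cdot)$ and $G(\cdot,b)$ are not injective on $U$, so they are constant there. This makes $b$ a default, a contradiction.

*Simultaneous changes preserve goodness.* Let $s_\ell=p_\ell(c)$ and $s'_\ell=p_\ell(d)$ for all $\ell$, with one pair $c,d\in U$. Suppose $s$ is good. Then $s'$ has value $b$, since otherwise $b$ would be a default.

Now overwrite one coordinate of both $s$ and $s'$ by any common value, using a constant polynomial there. The modified $s$ is good, so the same reasoning shows that the modified $s'$ has value $b$. Hence $s'$ is good.

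Every input is reachable from a good one by finitely many such simultaneous changes. Each coordinate needs fewer than $|H|$ edges, there are $|U|^2$ pairs $(c,d)$, and constant polynomials keep the other coordinates fixed. This proves Step 4.

**Step 5. Every element of $M_r\setminus N_r$ is excluded.**

We apply tests to types through their $\theta$-classes. Let $\varphi$ be a nonconstant test on sort $r$. The gate given by $\varphi$ and the frame $S^r$ is nonconstant by Step 1, and the true labelling is a robust input. By Step 4, $\varphi(h(r))$ is a default.

If $x\in M_r\setminus N_r$, some test $\varphi$ separates $x$ from $h(r)$. By Step 3, $\varphi(x)$ is then not a default.

Let $X$ consist of the claims $(r,x,D)$, with $r$ a sort and $x\in M_r$, for which some nonconstant test $\varphi$ satisfies
$$\varphi(x)\text{ is not a default},\qquad D\supseteq\{y\in M_r:\varphi(y)\ne\varphi(x)\}.$$
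It contains $(r,x,H\setminus\{x\})$ for every $x\in M_r\setminus N_r$. So it suffices to show that $X$ is $E^*$-supported.

Fix a claim $(r,x,D)\in X$ with its test $\varphi$, and put $b=\varphi(x)$. Call a node $v$ of $r$ *forcing* if, in a thin frame $P$ having $v$ as a leaf, some label from $M_{r|v}$ at $v$ ensures $\varphi(P_r(s))=b$ for all choices of the other labels from $M$. By Step 1, this does not depend on $P$.

Two incomparable forcing nodes would give a robust input of value $b$. By Steps 4 and 1, $\varphi$ would then be constant. So all forcing nodes lie on one infinite branch. Let $P$ be the comb along that branch.

Take any $s$ with non-excluded labels and $P_r(s)=x$. Its labels lie in $M$. Suppose the gate $\varphi\circ P_r$ has at most one pivotal leaf at $s$. Fix the label of that leaf, or of any leaf if none is pivotal. By Step 4 the remaining gate is constantly $b$, so the fixed leaf is forcing. But no leaf of $P$ lies on the branch.

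Hence at least two leaves $\ell$ are pivotal. For each of them, $\varphi\circ P_{r,s,\ell}$ is a nonconstant test with value $b$ at $s_\ell$. The set $P_{r,s,\ell}^{-1}(D)$ omits $s_\ell$ and contains every element of $M_{r|\ell}$ at which this test differs from $b$. Thus
$$\big(r|\ell,\ s_\ell,\ P_{r,s,\ell}^{-1}(D)\big)\in X.$$

So $X$ is $E^*$-supported, which contradicts the minimality of $M$. Every $M_r$ is therefore the singleton $\{h(r)\}$. ∎

**Completion of Theorem B.** By Lemmas 7 and 8, a tree lies in $L$ exactly when every type outside $h(L)$ is excluded for it. By Lemma 6 and closure under finite intersections, $L$ has alternating index (1,3). The same holds for its complement, which is also strongly unambiguous. Dualising that automaton gives one for $L$ of index (0,2). The nondeterministic bound was proved in Section 5. ∎
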